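\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Add}{{\rm Add}}
\newcommand{\Mod}{{\rm Mod}\text{-}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}{Setup}

\numberwithin{equation}{section}

\begin{document}

\title[Derived equivalences and tilting equivalences]{Derived equivalences are stably compositions of tilting equivalences}
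\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 18G80; Secondary 16E35, 18E10}


\begin{abstract}
For each $m\geq 1$ we exhibit a finite poset $I$, a product of $m$ chains, with the following property. If two abelian categories are related by an equivalence of bounded derived categories of amplitude at most $m$, then their categories of $I$-shaped diagrams are related by a finite sequence of tilts with respect to cogenerating classes. This characterizes, among the $t$-structures at finite distance from the natural one, those which induce a derived equivalence. In particular, any two derived equivalent rings have iterated triangular matrix rings which are connected by classical tilting modules. If nonclassical tilting modules are allowed, then two of them suffice: the incidence rings of the face poset of a cube over the two rings have tilting modules with equivalent hearts.
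\end{abstract}

\maketitle

\section*{Introduction}

The first general source of derived equivalences of rings was tilting theory. By results of Happel \cite{H} and of Cline, Parshall and Scott \cite{CPS}, a ring is derived equivalent to the endomorphism ring of any of its classical tilting modules. Here, and throughout the paper, a \emph{classical} tilting module is one in the sense of Miyashita \cite{M}: it has a finite resolution by finitely generated projectives, of arbitrary length. It was natural to ask whether these equivalences generate all the others. For derived equivalence classes of finite dimensional hereditary algebras the answer is positive \cite{HRSc}, but in general it is negative. A self-injective algebra has only projective tilting modules, although it may be derived equivalent to algebras outside its Morita class \cite{R2}. Even for gentle algebras, derived equivalence is coarser than tilting-cotilting equivalence \cite{Ni}. Accordingly, the Morita theory of Rickard and Keller (see \cite{R} and \cite{K}) is based on tilting complexes.

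The picture for abelian categories is similar. Happel, Reiten and Smal\o\ \cite{HRS} obtained a derived equivalence from every cogenerating torsion class. Fiorot, Mattiello and Saor\'in \cite{FMS} considered, more generally, a $t$-structure on the derived category of an abelian category $\A$ whose aisle lies between $\D^{\leq -n}(\A)$ and $\D^{\leq 0}(\A)$, for some $n$. Their Tilting Theorem says that its heart $\Ht$ is derived equivalent to $\A$ as soon as $\A\cap\Ht$ cogenerates $\A$. In this situation, which is further studied in \cite{F}, we will call $\Ht$ a \emph{tilt} of $\A$. All tilting objects of $\A$, classical or not, give rise to tilts. However, the cogeneration condition is only sufficient. There are exact criteria for torsion pairs \cite{CHZ}, for hereditary algebras \cite{SR} and for $t$-structures given by silting or cosilting complexes \cite{PV}, and they cover many equivalences which are not tilts.

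Our aim is to show that the difference between tilts and general derived equivalences disappears when one passes to commutative diagrams of a suitable finite shape. For $m\geq 1$, we put
\[
I_m=[n_1]\times\cdots\times[n_m],\qquad n_1=2m+2,\quad n_{k+1}=7n_k-2,
\]
where $[n]=\{1<\dots<n\}$. The following statement is a consequence of the main result of the paper, the Factorization Theorem~\ref{main}. It requires no hypothesis on the abelian categories, and the equivalence is not assumed to lift to enhancements.

\vspace*{0.3cm}
{\bf\noindent Corollary \ref{abelian}.} {\it Let $\A$ and $\B$ be abelian categories and let $F\colon\D^b(\B)\to\D^b(\A)$ be a triangulated equivalence such that the objects of $F(\B)$ have cohomology only in degrees $-m,\dots,0$. Then $\B^{I_m}$ is obtained from $\A^{I_m}$ by a finite sequence of tilts.}
\vspace*{0.3cm}

The Factorization Theorem itself is an equivalence of conditions: a $t$-structure at distance at most $m$ from the natural one induces a derived equivalence if, and only if, its extension to $I_m$-shaped diagrams is reached, up to shift, by iterating the Tilting Theorem.

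For rings we obtain two sharper results. We write $A[I]$ for the incidence ring of a finite poset $I$ over a ring $A$. Thus $A[I_m]$ is obtained from $A$ by taking triangular matrices $m$ times. We also write $Q_m=(\bullet\leftarrow\bullet\rightarrow\bullet)^m$ for the poset of nonempty faces of the $m$-dimensional cube, ordered by reverse inclusion.

\vspace*{0.3cm}
{\bf\noindent Theorems \ref{rings} and \ref{twostep}.} {\it Let $A$ be a ring and let $B$ be the endomorphism ring of a tilting complex over $A$ with terms in degrees $-m,\dots,0$.
\begin{enumerate}
\item There are rings $A[I_m]=\Lambda_1,\Lambda_2,\dots,\Lambda_\ell=B[I_m]$ such that each $\Lambda_{j+1}$ is the endomorphism ring of a classical tilting $\Lambda_j$-module.
\item There are $m$-tilting modules over $A[Q_m]$ and over $B[Q_m]$, not necessarily classical, whose endomorphism rings are isomorphic and whose associated hearts are equivalent.
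\end{enumerate}}
\vspace*{0.3cm}

By Rickard's theorem, this applies to every pair of derived equivalent rings. The closest earlier result that we know is due to Marks and Vit\'oria \cite{MV}. They interpret a bounded silting complex as a tilting module over the ring whose modules are complexes of a fixed length. For a tilting complex this gives one tilt, to a ring built from both $A$ and $B$. The difficulty addressed here is to reach a ring which depends on $B$ alone.

Several of our tools are known. We use the gluing of $t$-structures \cite{BBD} and of silting objects (see \cite{SZ}), the use of stupid truncations to recognize derived categories (see \cite[Appendix B]{P}), and the abstract Serre functor for quivers of type $A$ of Groth and \v{S}\v{t}ov\'\i\v{c}ek \cite{GS}. The idea of detecting derived equivalences by the stability of an aisle under a Serre functor comes from Stanley and van Roosmalen \cite{SR}. The new ingredient is Proposition~\ref{reduction}. We measure by an integer $r$ how far a chain of $t$-structures is from being a chain of tilts, and we show that passing to diagrams of shape $[n]$ lowers $r$ by one.

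The paper has two sections. In Section 1 we develop this reduction and prove the Factorization Theorem. In Section 2 we apply it to rings, and we construct the two nonclassical tilting modules. We also give the cotilting counterpart of this last result for Grothendieck categories (Proposition~\ref{groth}).

\section{Factorization Theorem}

We work with stable $\infty$-categories \cite{L}, in order to have categories of diagrams and functorial cones. Derived categories carry their standard enhancement, and we enlarge the universe if needed. Triangles, $t$-structures and the symbol $\Hom$ refer to the homotopy category. As usual, $\X\star\X'$ is the class of middle terms of triangles $X\to E\to X'\stackrel{+}{\to}$ with $X\in\X$ and $X'\in\X'$.

A $t$-structure on $\C$ is written $\tau=(\U_\tau,\V_\tau)$, with $\Hom(\U_\tau,\V_\tau[-1])=0$ and $\C=\U_\tau\star\V_\tau[-1]$. Its heart is $\Ht_\tau=\U_\tau\cap\V_\tau$. We often specify $\tau$ by its aisle $\U_\tau$. For a finite poset $I$, we put $\C^I={\rm Fun}(I,\C)$. This category has the pointwise $t$-structure $\tau^I=(\U_\tau^I,\V_\tau^I)$, whose heart is the ordinary category of diagrams $\Ht_\tau^I$.

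If $\tau$ is bounded, the inclusion of the heart extends to a triangulated realization functor $\D^b(\Ht_\tau)\to\C$ (see \cite[Section 7.4]{BCKW}). By \cite[Proposition 3.1.16]{BBD}, it is an equivalence exactly when every morphism $X\to X'[k]$, with $X,X'\in\Ht_\tau$ and $k>0$, is annihilated by a monomorphism $X'\to Y$ of $\Ht_\tau$.

\begin{definition}
For $t$-structures $\tau$ and $\tau'$ on $\C$, we write $\tau\succeq\tau'$ when
\[
\U_{\tau'}\subseteq\U_\tau\qquad\text{and}\qquad\C=\V_\tau[-1]\star\U_{\tau'}.
\]
We say that $\tau$ is \emph{faithful} when $\tau\succeq\tau$.
\end{definition}

Note the order of the two factors. By stupid truncation, the natural $t$-structure of a bounded or unbounded derived category is faithful.

\begin{lemma}\label{pairs}
Let $\tau$ and $\tau'$ be $t$-structures on $\C$ with $\U_{\tau'}\subseteq\U_\tau$.
\begin{enumerate}
\item If $\tau\succeq\tau'$ and $\U_{\tau'}\subseteq\U_{\rho'}\subseteq\U_\rho\subseteq\U_\tau$, then $\rho\succeq\rho'$. In particular, $\tau$ and $\tau'$ are faithful.
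\item If $\tau\succeq\tau'$, then $\Ht_\tau\cap\Ht_{\tau'}$ cogenerates $\Ht_\tau$.
\item If $\tau$ is bounded, then it is faithful if and only if the inclusion of $\Ht_\tau$ extends to a triangulated equivalence $\D^b(\Ht_\tau)\to\C$.
\item If $\tau$ is bounded and faithful, then the converse of {\rm (2)} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
1) We have $\V_\tau\subseteq\V_\rho$ and $\U_{\tau'}\subseteq\U_{\rho'}$.

2) Given $X\in\Ht_\tau$, choose a triangle $W\to X\to Y\stackrel{+}{\to}$ with $W\in\V_\tau[-1]$ and $Y\in\U_{\tau'}$. Then $Y\in\V_\tau\cap\U_{\tau'}=\Ht_\tau\cap\Ht_{\tau'}$. The morphism $X\to Y$ is a monomorphism of $\Ht_\tau$ because its cone lies in $\V_\tau$.

3) The `if' part follows by stupid truncation. Suppose that $\tau$ is faithful and let $f\colon X\to X'[k]$ be given, with $X,X'\in\Ht_\tau$ and $k>0$. The cone $C$ of $f[-k]$ lies in $\V_\tau$. Choose a triangle $W\to C\to Y\stackrel{+}{\to}$ with $W\in\V_\tau[-1]$ and $Y\in\U_\tau$. Then $Y\in\Ht_\tau$, and the composition $X'\to C\to Y$ annihilates $f$. Its cone lies in $X[1-k]\star W[1]\subseteq\V_\tau$, so it is a monomorphism.

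4) We may assume that $\C=\D^b(\Ht_\tau)$, and it is enough to prove that $\U_\tau\subseteq\V_\tau[-1]\star\U_{\tau'}$. Any $X\in\U_\tau$ is quasi-isomorphic to a bounded below complex $Y^\bullet$ with terms in the cogenerating class $\Ht_\tau\cap\Ht_{\tau'}$ \cite[Lemma 13.2.1]{KS}. Hence it is isomorphic to the complex $\cdots\to Y^{-1}\to Y^0\to{\rm Ker}(d^1)\to 0$. Stupid truncation gives a triangle ${\rm Ker}(d^1)[-1]\to X\to Y^{\leq 0}\stackrel{+}{\to}$, with $Y^{\leq 0}\in\U_{\tau'}$.
\end{proof}

Thus, for bounded $t$-structures at finite distance from each other, $\tau\succeq\tau'$ means that $\C\cong\D^b(\Ht_\tau)$ and that $\tau'$ satisfies the hypothesis of the Tilting Theorem of \cite{FMS}. These are the tilting pairs of \cite{F}, taken at the bounded level, and $\Ht_{\tau'}$ is then a tilt of $\Ht_\tau$.

\begin{setup}\label{setup}
$\C$ is a stable $\infty$-category and $S$ is an autoequivalence of $\C$. A $t$-structure $\tau$ is called \emph{$S$-faithful} when $\C=S^{-1}\V_\tau[-1]\star\U_\tau$. For an integer $r\geq 0$, an \emph{$r$-chain} of length $\ell$ in $(\C,S)$ is a sequence $\tau_1,\dots,\tau_\ell$ of $S$-faithful $t$-structures such that
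\[
S\,\U_{\tau_j}[r]\subseteq\U_{\tau_{j+1}}\subseteq\U_{\tau_j}\qquad\text{for }1\leq j<\ell.
\]
\end{setup}

\begin{lemma}\label{zero}
If $\tau'$ is $S$-faithful and $S\,\U_\tau\subseteq\U_{\tau'}\subseteq\U_\tau$, then $\tau\succeq\tau'$. In particular, every $0$-chain satisfies $\tau_1\succeq\tau_2\succeq\dots\succeq\tau_\ell$.
\end{lemma}
\begin{proof}
Taking right orthogonals in the first inclusion, we get $S^{-1}\V_{\tau'}\subseteq\V_\tau$.
\end{proof}

We now recall the description of $\C^{[n]}$ by coherent Auslander--Reiten diagrams (see \cite[Sections 4 and 5]{GS}). Put $N=n+1$ and consider the subposet
\[
M_n=\{(i,j)\in\mathbb{Z}^2\mid i\leq j\leq i+N\}
\]
of $\mathbb{Z}^2$. By successive pushouts and pullbacks, each object $X_{0,1}\to\dots\to X_{0,n}$ of $\C^{[n]}$ extends, in an essentially unique way, to a diagram $(X_{i,j})$ on $M_n$ such that $X_{i,i}=0=X_{i,i+N}$ and all rectangles are bicartesian. We identify $\C^{[n]}$ with the category of these diagrams. There are natural triangles and isomorphisms
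\begin{equation}\label{tri}
X_{i,j}\to X_{i,k}\to X_{j,k}\stackrel{+}{\to}\quad(i\leq j\leq k\leq i+N),\qquad X_{j,i+N}\cong X_{i,j}[1].
\end{equation}
In particular, $X_{i+N,j+N}\cong X_{i,j}[2]$. The automorphism $(i,j)\mapsto(j-1,i+n)$ of $M_n$ defines an autoequivalence $R$ of $\C^{[n]}$, with
\begin{equation}\label{rot}
(RX)_{i,j}=X_{j-1,i+n}\cong X_{i-1,j-1}[1].
\end{equation}
The functor $S$ acts pointwise on $\C^{[n]}$ and commutes with all these constructions. We will apply Setup~\ref{setup} to the pair $(\C^{[n]},SR)$.

A \emph{chord} is a pair $c=(i,j)$ with $0<j-i\leq n$. Its \emph{ends} are the classes of $i$ and $j$ in $\mathbb{Z}/N$. We denote by $e_c\colon\C^{[n]}\to\C$ the evaluation $X\mapsto X_{i,j}$. By \eqref{tri}, up to shift it depends only on the set of ends of $c$.

\begin{lemma}\label{adjoints}
Let $c=(i,j)$ be a chord. Then $e_c$ has a fully faithful left adjoint $\lambda_c$ and a fully faithful right adjoint $\mu_c$, and $R\lambda_c\cong\mu_c$. Moreover, $e_{c'}\lambda_c=0$ whenever both ends of $c'$ lie in $\{i,\dots,j-1\}$ or both lie in $\{j,\dots,i+n\}$.
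\end{lemma}
\begin{proof}
After translating $M_n$, we may assume that $i=0$. Then
\[
\lambda_cZ=(0\to\dots\to 0\to Z=\dots=Z),\qquad\mu_cZ=(Z=\dots=Z\to 0\to\dots\to 0),
\]
where the first, respectively the last, copy of $Z$ is in position $j$. For $0\leq k<l\leq n$, the object $(\lambda_cZ)_{k,l}$ is the cone of $(\lambda_cZ)_{0,k}\to(\lambda_cZ)_{0,l}$, so it vanishes unless $k<j\leq l$.

A morphism $X\to\lambda_cZ$ amounts to a morphism from the cone $X_{j-1,n}$ of $X_{0,j-1}\to X_{0,n}$ to $Z$. Therefore $\lambda_c$ is right adjoint to $e_cR$, that is, $\lambda_c\cong R^{-1}\mu_c$.
\end{proof}

A sequence of chords $c_1,\dots,c_n$ will be called \emph{admissible} when the chords form a connected graph on the vertex set $\mathbb{Z}/N$ and $e_{c_q}\lambda_{c_p}=0$ for $p<q$. By \eqref{tri}, the first condition implies that the functors $e_{c_p}$ jointly detect zero objects. To check the second one we will only use two cases of Lemma~\ref{adjoints}:
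\begin{itemize}
\item the chord $(i-1,i)$ may precede any chord which does not have $i-1$ as an end;
\item the chord $(0,j)$ may precede any chord with both ends in $\{0,\dots,j-1\}$.
\end{itemize}
For a fixed admissible sequence, we write $e_p,\lambda_p,\mu_p$ for the functors attached to $c_p$.

\begin{lemma}\label{glue}
Let $c_1,\dots,c_n$ be an admissible sequence and let $(\U_p,\V_p)$, for $1\leq p\leq n$, be $S$-faithful $t$-structures on $\C$. Then
\[
\U=\{X\in\C^{[n]}\mid e_pX\in\U_p\text{ for all }p\}
\]
is the aisle of an $SR$-faithful $t$-structure on $\C^{[n]}$.
\end{lemma}
\begin{proof}
Put $\V=\U^\perp[1]$. By adjunction, $\mu_p\V_p\subseteq\V$ for all $p$, and $e_p\mu_q=0$ for $p<q$.

Given $X$, perform the following operation for $p=1,\dots,n$, in this order. Let $e_pX\to Y$ be the truncation morphism with $Y\in\V_p[-1]$, and replace $X$ by the fibre of the adjoint morphism $X\to\mu_pY$. This puts $e_pX$ into $\U_p$ and does not change $e_kX$ for $k<p$. By the octahedral axiom, the original object lies in $\U\star\V[-1]$. Hence $(\U,\V)$ is a $t$-structure.

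Now perform a second operation on an arbitrary $X$, this time for $p=n,\dots,1$. Choose a triangle $W\to e_pX\to Y\stackrel{+}{\to}$ with $W\in S^{-1}\V_p[-1]$ and $Y\in\U_p$, and replace $X$ by the cone of the adjoint morphism $\lambda_pW\to X$. This puts $e_pX$ into $\U_p$ and does not change $e_qX$ for $q>p$. Since
\[
\lambda_pW\cong R^{-1}\mu_pW\in(SR)^{-1}\V[-1],
\]
the original object lies in $(SR)^{-1}\V[-1]\star\U$.
\end{proof}

For $X\in\C^{[n]}$ we put $Z_i=Z_i(X)=X_{i-1,i}$. By \eqref{tri} and \eqref{rot},
\begin{equation}\label{Z}
Z_{i+N}\cong Z_i[2],\qquad Z_i(RX)\cong Z_{i-1}(X)[1].
\end{equation}
For a $t$-structure $\gamma$ on $\C$, we define
\[
\mathcal{Z}(\gamma)=\{X\in\C^{[n]}\mid Z_i\in\U_\gamma[i-1]\text{ for }2\leq i\leq N\}.
\]
The next lemma allows us to go from the pointwise aisle to this class, and back.

\begin{lemma}\label{pure}
Let $n\geq 2$ and let $\gamma$ be an $S$-faithful $t$-structure with $S\,\U_\gamma\subseteq\U_\gamma$. In $(\C^{[n]},SR)$ there is a $0$-chain from $\U_\gamma^{[n]}$ to $\mathcal{Z}(\gamma)$, and another one from $\mathcal{Z}(\gamma)$ to $\U_\gamma^{[n]}[n-1]$. Both have length $n+1$. Moreover, $SR\,\U_\gamma^{[n]}\subseteq\U_\gamma^{[n]}$.
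\end{lemma}
\begin{proof}
For $1\leq k\leq n$, put
\[
\F_k=\{X\in\U_\gamma^{[n]}\mid Z_i\in\U_\gamma[i-1]\text{ for }1\leq i\leq k\},
\]
so that $\F_1=\U_\gamma^{[n]}$. The conditions $X_{0,j}\in\U_\gamma$ with $j\leq k$ follow from those on the $Z_i$. Hence $\F_k$ is defined by conditions on the admissible sequence
\[
(0,n),(0,n-1),\dots,(0,k+1),\ (0,1),(1,2),\dots,(k-1,k).
\]
By Lemma~\ref{glue}, it is an $SR$-faithful aisle. So are its images under the powers of $R$, and all these aisles are stable under $S$.

The object $(RX)_{0,j}$ is the cone of $X_{0,j-1}\to X_{0,n}$, so $R\F_1\subseteq\F_1$. Together with \eqref{Z}, this gives $R\F_k\subseteq\F_{k+1}\subseteq\F_k$ for $k<n$. It follows that
\[
\F_1,\F_2,\dots,\F_n,R\F_n\qquad\text{and}\qquad R\F_n,R^2\F_{n-1},\dots,R^n\F_1,R^{n+1}\F_1
\]
are $0$-chains. By \eqref{Z} we have $R\F_n=\mathcal{Z}(\gamma)$. Finally, $(R^NX)_{i,j}\cong X_{i-N,j-N}[N]\cong X_{i,j}[n-1]$, so that $R^{n+1}\F_1=\F_1[n-1]$.
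\end{proof}

We come to the central step. We will change the conditions on the objects $Z_i$ from one $t$-structure to another, one index at a time. The chord which separates the changed indices from the remaining ones runs through a given $r$-chain, and the shift in \eqref{rot} accounts for the gain of one unit.

\begin{proposition}\label{reduction}
Let $r,d\geq 1$ and suppose that there is an $r$-chain of length $\ell$ from $\beta$ to $\alpha$ in $(\C,S)$, where
\[
S\,\U_\alpha\subseteq\U_\alpha,\qquad S\,\U_\beta\subseteq\U_\beta,\qquad\U_\beta[d]\subseteq\U_\alpha\subseteq\U_\beta.
\]
Put $n=\ell+2d$. Then there is an $(r-1)$-chain of length $3n+2$ from $\alpha^{[n]}$ to $\beta^{[n]}[2n-2]$ in $(\C^{[n]},SR)$.
\end{proposition}
\begin{proof}
Add $d$ copies of $\beta$ at the beginning of the chain and $d$ copies of $\alpha$ at its end. We get an $r$-chain with aisles $\U_1\supseteq\dots\supseteq\U_n$, where $\U_j=\U_\beta$ for $j\leq d+1$ and $\U_j=\U_\alpha$ for $j\geq n-d$. It satisfies
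\begin{equation}\label{pad}
\U_\beta[j-1]\subseteq\U_j\subseteq\U_\alpha[j-n]\qquad\text{for }1\leq j\leq n.
\end{equation}
Indeed, the first inclusion is clear for $j\leq d+1$, and otherwise $\U_\beta[j-1]\subseteq\U_\alpha\subseteq\U_j$. The second one is clear for $j\geq n-d$, and otherwise $\U_j\subseteq\U_\beta\subseteq\U_\alpha[-d]\subseteq\U_\alpha[j-n]$.

For $0\leq j\leq N$, let $\W_j$ be the class of those $X\in\C^{[n]}$ which satisfy:
\begin{enumerate}
\item[(a)] $Z_i\in\U_\beta[i-1]$, for $1\leq i\leq j$;
\item[(b)] $Z_i\in\U_\alpha[i-n]$, for $j<i\leq N$;
\item[(c)] $X_{0,j}\in\U_j$.
\end{enumerate}
Condition (c) is omitted for $j=0$ and $j=N$, where $X_{0,j}=0$. We show in three steps that $\W_0,\dots,\W_N$ is an $(r-1)$-chain.

\smallskip
\emph{Step 1: $\W_j$ is an $SR$-faithful aisle.} We claim that the case $i=1$ of (a) and the case $i=j+1$ of (b), when present, follow from the remaining conditions. For the first one, we have $X_{0,j}\in\U_\beta$, and $Z_i[-1]\in\U_\beta$ for $2\leq i\leq j$. Descending induction on the triangles
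\[
Z_i[-1]\to X_{0,i-1}\to X_{0,i}\stackrel{+}{\to}
\]
gives $Z_1=X_{0,1}\in\U_\beta$. For the second one, $X_{j,N}\cong X_{0,j}[1]$ lies in $\U_\alpha[j+1-n]$ by \eqref{pad}, and so does $Z_i[-1]$ for $j+2\leq i\leq N$. The triangles
\[
Z_i[-1]\to X_{j,i-1}\to X_{j,i}\stackrel{+}{\to}
\]
give $Z_{j+1}\in\U_\alpha[j+1-n]$ in the same way.

For $1\leq j\leq n$, the class $\W_j$ is therefore defined by conditions on the chords
\[
(1,2),\dots,(j-1,j),\ (j+1,j+2),\dots,(n,N),\ (0,j).
\]
This sequence is admissible, so Lemma~\ref{glue} applies. The claim also shows that
\begin{equation}\label{ends}
\W_0=\mathcal{Z}(\alpha)[1-n],\qquad\W_N=\mathcal{Z}(\beta),
\end{equation}
and these are $SR$-faithful aisles by Lemma~\ref{pure}.

\smallskip
\emph{Step 2: $\W_{j+1}\subseteq\W_j$ for $0\leq j\leq n$.} Let $X\in\W_{j+1}$. Since $d\leq n-1$, we have $Z_{j+1}\in\U_\beta[j]\subseteq\U_\alpha[j+1-n]$. So (a) and (b) hold for $j$. When $j\geq 1$, consider the triangle
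\[
Z_{j+1}[-1]\to X_{0,j}\to X_{0,j+1}\stackrel{+}{\to}.
\]
Its first term lies in $\U_\beta[j-1]\subseteq\U_j$. Its third term is zero or lies in $\U_{j+1}\subseteq\U_j$. This proves (c).

\smallskip
\emph{Step 3: $SR\,\W_j[r-1]\subseteq\W_{j+1}$ for $0\leq j\leq n$.} Let $X\in\W_j$ and put $\sigma=S[r-1]$. Since $r\geq 1$, the functor $\sigma$ preserves $\U_\alpha$ and $\U_\beta$. Condition (b) for $i=N$ gives
\[
Z_1(RX)\cong Z_0[1]\cong Z_N[-1]\in\U_\alpha\subseteq\U_\beta.
\]
By \eqref{Z}, the object $Z_i(RX)$ lies in $\U_\beta[i-1]$ for $2\leq i\leq j+1$, and in $\U_\alpha[i-n]$ for $j+1<i\leq N$. Hence $RX$ and $\sigma RX$ satisfy (a) and (b) for $j+1$. When $j<n$, we have $(RX)_{0,j+1}\cong X_{-1,j}[1]$, and \eqref{tri} yields a triangle
\[
\sigma Z_0[1]\to(\sigma RX)_{0,j+1}\to SX_{0,j}[r]\stackrel{+}{\to}.
\]
Its first term lies in $\U_\alpha\subseteq\U_{j+1}$. Its third term is zero or lies in $S\,\U_j[r]\subseteq\U_{j+1}$. This proves (c) for $\sigma RX$.

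\smallskip
To finish, we concatenate the first chain of Lemma~\ref{pure} for $\alpha$, the chain $\W_0[n-1],\dots,\W_N[n-1]$, and the second chain of Lemma~\ref{pure} for $\beta$, shifted by $n-1$. The ends match by \eqref{ends}, and every $0$-chain is an $(r-1)$-chain. The total length is $n+(n+2)+n$.
\end{proof}

\begin{proposition}\label{iterate}
Let $m\geq 1$ and let $\alpha,\beta$ be faithful $t$-structures on a stable $\infty$-category $\D$ such that $\U_\alpha[m]\subseteq\U_\beta\subseteq\U_\alpha$. Put $I=I_m$. Then there are an integer $s$ and $t$-structures on $\D^I$ such that
\[
\alpha^I=\tau_1\succeq\tau_2\succeq\dots\succeq\tau_\ell=\beta^I[s].
\]
\end{proposition}
\begin{proof}
Both $(\alpha,\beta)$ and $(\beta,\alpha[m])$ are $m$-chains of length $2$ in $(\D,{\rm id})$. They satisfy the hypotheses of Proposition~\ref{reduction} with $d=m$, which gives $n=n_1$. We start with the first chain if $m$ is even and with the second one if $m$ is odd.

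The chain produced by Proposition~\ref{reduction} has length $3n+2$, and its end aisles are stable under $SR$ by Lemma~\ref{pure}. Its first aisle, shifted by $2n-2$, is contained in the last one. Hence, as long as the new value of $r$ is positive, the proposition applies again, with $d=2n-2$. The next value of $n$ is then $(3n+2)+2(2n-2)=7n-2$.

After $m$ applications we get a $0$-chain on $\D^I$, with respect to some autoequivalence. Each application interchanges the roles of the two ends, so this chain goes from a shift of $\alpha^I$ to a shift of $\beta^I$. It remains to shift it and to apply Lemma~\ref{zero}.
\end{proof}

\begin{theorem}[Factorization Theorem]\label{main}
Let $\A$ be an abelian category, let $\delta$ be the natural $t$-structure on $\D^b(\A)$ and let $\tau$ be a $t$-structure such that $\U_\delta[m]\subseteq\U_\tau\subseteq\U_\delta$, where $m\geq 1$. Put $I=I_m$. The following assertions are equivalent:
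\begin{enumerate}
\item The inclusion of $\Ht_\tau$ extends to a triangulated equivalence $\D^b(\Ht_\tau)\to\D^b(\A)$.
\item There is a finite sequence $\delta^I=\tau_1\succeq\tau_2\succeq\dots\succeq\tau_\ell=\tau^I[s]$ of $t$-structures on $\D^b(\A)^I$, for some integer $s$.
\end{enumerate}
In this case $\Ht_{\tau_1}\cong\A^I$, $\Ht_{\tau_\ell}\cong\Ht_\tau^I$, and each $\Ht_{\tau_{j+1}}$ is a tilt of $\Ht_{\tau_j}$.
\end{theorem}
\begin{proof}
$1)\Longrightarrow 2)$ By Lemma~\ref{pairs}(3), $\tau$ is faithful, so Proposition~\ref{iterate} applies.

$2)\Longrightarrow 1)$ By Lemma~\ref{pairs}(1), $\tau^I$ is faithful. Given $X\in\D^b(\A)$, the constant diagram with value $X$ then lies in $\V_\tau^I[-1]\star\U_\tau^I$. Evaluating at any element of $I$, we get $X\in\V_\tau[-1]\star\U_\tau$. So $\tau$ is faithful, and we use Lemma~\ref{pairs}(3) again.

For the last statement, the aisles of all the $\tau_j$ lie between $\U_\delta^I[m+s]$ and $\U_\delta^I$. Hence the $\tau_j$ are bounded and at finite distance from each other, and Lemma~\ref{pairs} applies.
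\end{proof}

\begin{corollary}\label{abelian}
Let $\A$ and $\B$ be abelian categories and let $F\colon\D^b(\B)\to\D^b(\A)$ be a triangulated equivalence such that the objects of $F(\B)$ have cohomology only in degrees $-m,\dots,0$. Then $\B^{I_m}$ is obtained from $\A^{I_m}$ by a finite sequence of tilts.
\end{corollary}
\begin{proof}
Let $\tau$ be the image under $F$ of the natural $t$-structure. The hypothesis gives $\U_\tau\subseteq\U_\delta$ and $\V_\tau\subseteq\V_\delta[m]$, and the latter inclusion means that $\U_\delta[m]\subseteq\U_\tau$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{remark}
The passage to diagrams cannot be omitted. Let $\A$ be the category of modules over a finite dimensional self-injective algebra. For any tilt $\Ht$ of $\A$, the class $\A\cap\Ht$ contains the injective modules. By \cite[Lemma 1.2]{FMS} it contains all $n$-th cosyzygies, for some $n$, and hence all modules. Dually, $\A$ is a tilt only of itself. On the other hand, the Brauer tree algebras of a line and of a star with three edges are derived equivalent \cite{R2} and not Morita equivalent. We make no claim that the posets $I_m$ are the smallest possible.
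\end{remark}

\section{Applications to classical and nonclassical tilting objects}

In this section derived categories are unbounded. For an object $P$, we denote by $P^{\perp_{>0}}$ (resp. $P^{\perp_{<0}}$) the class of those $X$ with $\Hom(P,X[k])=0$ for all $k>0$ (resp. $k<0$).

A $t$-structure $\tau$ on a compactly generated stable $\infty$-category will be called \emph{classical} when $\U_\tau=P^{\perp_{>0}}$ for a compact generator $P\in\U_\tau$. We need the following standard facts (see \cite[Theorem 1.3]{HKM} and \cite[Proposition 2.23 and Section 4]{AI}). Every compact generator $P$ with $P\in P^{\perp_{>0}}$ defines a $t$-structure $(P^{\perp_{>0}},P^{\perp_{<0}})$, whose aisle is the smallest one containing $P$. Furthermore, every compact object $X$ fits into a triangle
\begin{equation}\label{weight}
W\to X\to Y\stackrel{+}{\to},
\end{equation}
where $Y\in P^{\perp_{>0}}$ and $W$ is built from the objects $P[-k]$, $k>0$, by finitely many extensions and direct summands.

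\begin{lemma}\label{classical}
In the situation of Lemma~\ref{glue}, if all the $t$-structures $(\U_p,\V_p)$ are classical, then so is the $t$-structure with aisle $\U$.
\end{lemma}
\begin{proof}
Let $P_p$ be a compact generator defining $\U_p$, and put $G_p=\lambda_pP_p$. Since the functors $e_p$ preserve coproducts and jointly detect zero objects, $G_1\oplus\dots\oplus G_n$ is a compact generator of $\C^{[n]}$. All values of the $G_p$ are compact, so the $e_p$ preserve compact objects. Let $\X$ be the closure of the objects $G_p[-k]$, $k\geq 0$, under extensions and direct summands. By adjunction, $\Hom(\X,\U[1])=0$.

We have $e_pG_p=P_p\in\U_p$, and $e_qG_p=0$ for $q>p$. Apply to $G_p$ the second operation in the proof of Lemma~\ref{glue}, for the indices $p-1,\dots,1$, using the triangles \eqref{weight}. We get a triangle $G_p\to G'_p\to C_p\stackrel{+}{\to}$ with $G'_p\in\U$, where $C_p$ lies in $\X$ and in the thick subcategory generated by $G_1,\dots,G_{p-1}$. Hence $G'=G'_1\oplus\dots\oplus G'_n$ is a compact generator which lies in $\X\cap\U$. Thus $G'\in\U\subseteq G'^{\perp_{>0}}$. The last class is the smallest aisle containing $G'$, so it equals $\U$.
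\end{proof}

Let $A$ be a ring and let $I$ be a finite poset. For $q\in I$, we denote by $\lambda_q$ and $\mu_q$ the left and right adjoints of the evaluation $\D(A)^I\to\D(A)$ at $q$. The values of $\lambda_qZ$ and $\mu_qZ$ are $Z$ or $0$. We put $Z\langle I\rangle=\bigoplus_{q\in I}\lambda_qZ$. Then $A[I]=\End(A\langle I\rangle)$ and $\D(A)^I\cong\D(A[I])$.

\begin{setup}\label{setup2}
$A$ is a ring, $T$ is a tilting complex of finitely generated projective $A$-modules with terms in degrees $-m,\dots,0$, where $m\geq 1$, and $B=\End(T)$. We denote by $\alpha$ and $\beta$ the classical $t$-structures on $\D(A)$ defined by $A$ and $T$.
\end{setup}

In this setup $\U_\alpha[m]\subseteq\U_\beta\subseteq\U_\alpha$. There is an equivalence $\D(B)\cong\D(A)$ taking $B$ to $T$ (see \cite{R} and \cite{K}), so both $t$-structures are faithful. The $t$-structures $\alpha^I$ and $\beta^I$ are classical, defined by the tilting complexes $A\langle I\rangle$ and $T\langle I\rangle$, and $\End(T\langle I\rangle)\cong B[I]$.

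\begin{theorem}\label{rings}
In Setup~\ref{setup2}, there are rings $A[I_m]=\Lambda_1,\Lambda_2,\dots,\Lambda_\ell=B[I_m]$ such that each $\Lambda_{j+1}$ is the endomorphism ring of a classical tilting $\Lambda_j$-module.
\end{theorem}
\begin{proof}
Put $I=I_m$ and consider the sequence $\tau_1\succeq\dots\succeq\tau_\ell$ of Proposition~\ref{iterate}. Its members were obtained from $\alpha$ and $\beta$ by repeatedly applying Lemma~\ref{glue} and autoequivalences. By Lemma~\ref{classical}, each $\tau_j$ is classical, defined by some $P_j$. We may take $P_1=A\langle I\rangle$ and $P_\ell=T\langle I\rangle[s]$. Put $\Lambda_j=\End(P_j)$.

Suppose that $\tau\succeq\tau_j$. Then there is a triangle $W\to P_j\to Y\stackrel{+}{\to}$ with $W\in\V_\tau$ and $Y\in\U_{\tau_j}[1]$. Its second morphism is zero, so $P_j$ is a direct summand of $W$. As $P_j\in\U_{\tau_j}\subseteq\U_\tau$, we get $P_j\in\Ht_\tau$.

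It follows that $P_j$ and $P_{j+1}$ both lie in $\Ht_{\tau_j}$. In particular, $P_j$ is a tilting complex over $A[I]$. So there is an equivalence $\D(A[I])\cong\D(\Lambda_j)$ taking $P_j$ to $\Lambda_j$ and $\tau_j$ to the natural $t$-structure. It takes $P_{j+1}$ to a module without self-extensions of positive degree which is a compact generator of $\D(\Lambda_j)$. This is a classical tilting module, and its endomorphism ring is $\Lambda_{j+1}$.
\end{proof}

If we allow intermediate hearts which are not module categories, the original construction of \cite{HRS} is already enough. The filtration in the following proof is of the kind used in \cite{FMT}.

\begin{corollary}
In Setup~\ref{setup2}, the category $\Mod B[I_m]$ is obtained from $\Mod A[I_m]$ by finitely many Happel--Reiten--Smal\o\ tilts, each with respect to a torsion pair whose torsion class is cogenerating.
\end{corollary}
\begin{proof}
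Keep the notation of the previous proof and fix $j$. For $k\geq 0$, let $\rho_k$ be the $t$-structure generated by $P_j[k]\oplus P_{j+1}$, which exists by \cite[Proposition 1.4.4.11]{L}. Then $\rho_0=\tau_j$, $\rho_k=\tau_{j+1}$ for large $k$, and $\U_{\rho_k}[1]\subseteq\U_{\rho_{k+1}}\subseteq\U_{\rho_k}$. These inclusions say that $\rho_{k+1}$ is the tilt of $\rho_k$ at a torsion pair with torsion class $\Ht_{\rho_k}\cap\Ht_{\rho_{k+1}}$. By Lemma~\ref{pairs}, $\rho_k\succeq\rho_{k+1}$ and this class is cogenerating.

Finally, in a triangle $W\to X\to Y\stackrel{+}{\to}$ with $W\in\V_{\rho_k}[-1]$, $Y\in\U_{\rho_k}$ and $X$ bounded, all three terms are bounded. So $\rho_k$ remains faithful on the subcategory of bounded objects, which is therefore equivalent to $\D^b(\Ht_{\rho_k})$.
\end{proof}

We now turn to nonclassical tilting objects. Recall from \cite{AC} that a module $M$ over a ring $\Lambda$ is \emph{$m$-tilting} when it has projective dimension at most $m$, $\Ext^k_\Lambda(M,M^{(J)})=0$ for all $k>0$ and all sets $J$, and there is an exact sequence $0\to\Lambda\to M_0\to\dots\to M_m\to 0$ with all $M_k$ in $\Add(M)$. Its \emph{associated heart} is the heart of the $t$-structure $(M^{\perp_{>0}},M^{\perp_{<0}})$ on $\D(\Lambda)$.

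\begin{lemma}\label{cube}
Let $\alpha,\beta$ be faithful $t$-structures on a stable $\infty$-category $\D$ such that $\U_\alpha[m]\subseteq\U_\beta\subseteq\U_\alpha$, and put $Q=Q_m$. There is an autoequivalence $S$ of $\D^Q$, with $S\lambda_q\cong\mu_q$ for all $q\in Q$, such that the aisles $\U_1=\U_\alpha^Q$ and $\U_2=S^{-1}\U_\beta^Q$ are $S$-faithful and satisfy
\[
S\,\U_i\subseteq\U_j\qquad\text{and}\qquad\U_i[m]\subseteq\U_j\qquad\text{for all }i,j\in\{1,2\}.
\]
\end{lemma}
\begin{proof}
For any stable $\C$, we identify $\C^{[3]}$ with $\C^{Q_1}$ by sending $X$ to $X_{1,2}\leftarrow X_{0,2}\to X_{0,3}$. This is an equivalence, since $X_{0,1}$ is recovered as a fibre. By \eqref{rot}, the values of $RX$ on $Q_1$ are the cones of these two morphisms and their pushout $X_{1,3}$. Moreover $(R^2X)_{i,j}\cong X_{i+2,j+2}$, so the values of $R^2X$ are $X_{0,3}[1]$, $X_{0,2}[1]$ and $X_{1,2}[1]$. Hence every aisle $\U$ of $\C$ satisfies $R\,\U^{Q_1}\subseteq\U^{Q_1}$ and $R^2\U^{Q_1}=\U^{Q_1}[1]$.

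Let $S$ be the composition of the $m$ commuting functors $R$, one for each factor of $Q$. Then $S\lambda_q\cong\mu_q$ by Lemma~\ref{adjoints}, and
\[
S\,\U^Q\subseteq\U^Q,\qquad S^2\U^Q=\U^Q[m]
\]
for every aisle $\U$ of $\D$. The sequence $(0,3),(1,2),(0,2)$ is admissible, so $m$ applications of Lemma~\ref{glue} show that $\U_\alpha^Q$ and $\U_\beta^Q$ are $S$-faithful. Hence so is $\U_2$. We have $S\,\U_i\subseteq\U_i$, and also
\[
S\,\U_2=\U_\beta^Q\subseteq\U_1,\qquad S\,\U_1=S^{-1}\U_\alpha^Q[m]\subseteq\U_2.
\]
Finally, $\U_i[m]=S^2\U_i\subseteq\U_j$.
\end{proof}

The next proof adapts to two $t$-structures the usual construction of infinitely generated tilting modules by iterated approximations (see \cite{AC}).

\begin{theorem}\label{twostep}
In Setup~\ref{setup2}, there are an $m$-tilting $A[Q_m]$-module $M$, an $m$-tilting $B[Q_m]$-module $M'$ and a triangulated equivalence $\D(A[Q_m])\cong\D(B[Q_m])$ taking $M$ to $M'$. In particular, $M$ and $M'$ have isomorphic endomorphism rings and equivalent associated hearts.
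\end{theorem}
\begin{proof}
We apply Lemma~\ref{cube} to $\D=\D(A)$. The $t$-structures $(\U_i,\V_i)$ are defined by the tilting complexes $P_1=A\langle Q\rangle$ and $P_2=S^{-1}(T\langle Q\rangle)$. These identify $\D^Q$ with $\D(A[Q])$ and with $\D(B[Q])$, and the hearts $\Ht_1,\Ht_2$ with the two module categories. So we need an object of $\Ht_1\cap\Ht_2$ which is $m$-tilting in both.

The values of $\mu_qA$ lie in $\V_\alpha$ and those of $\mu_qT$ lie in $\V_\beta$, so $SP_i\in\V_i$. From $S\,\U_j\subseteq\U_i$ we get $S^{-1}\V_i\subseteq\V_j$. Putting
\[
P=P_1\oplus P_2,\qquad\mathcal{T}=\U_1\cap\U_2=P^{\perp_{>0}},\qquad\V=\V_1\cap\V_2=P^{\perp_{<0}},
\]
we conclude that $P\in\V$. Let $\X$ be the class of those $X\in\V$ with $\Hom(X,\mathcal{T}[1])=0$. It contains $P[-k]$ for $k\geq 0$ and is closed under coproducts and extensions.

We claim that each object $X$ fits into a triangle $X\to X^+\to C\stackrel{+}{\to}$ with $X^+\in\mathcal{T}$ and $C\in\X$. Put $X_0=X$, and let $X_{t+1}$ be the cone of the morphism $\bigoplus P[-k]\to X_t$, where the coproduct runs over all $k>0$ and all morphisms $P[-k]\to X_t$. Since $P$ is compact, $X^+={\rm colim}\,X_t$ lies in $\mathcal{T}$. The cones $C_t$ of the morphisms $X\to X_t$ lie in $\X$, and so do the cones of $C_t\to C_{t+1}$. By compactness again, $C={\rm colim}\,C_t$ lies in $\V$. For $Y\in\mathcal{T}$, the groups $\Hom(C_t,Y[1])$ vanish and the maps $\Hom(C_{t+1},Y)\to\Hom(C_t,Y)$ are surjective. The Milnor sequence gives $\Hom(C,Y[1])=0$, which proves the claim.

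For $i=1,2$, start with $K_{i,0}=P_i$ and use the claim to build triangles
\[
K_{i,k}\to M_{i,k}\to K_{i,k+1}\stackrel{+}{\to}\qquad(0\leq k<m),
\]
with $M_{i,k}\in\mathcal{T}$ and $K_{i,k+1}\in\X$. By induction, all their terms lie in $\X\cap\U_i\subseteq\Ht_i$. For $h>0$ we have
\[
\Hom(P,K_{i,m}[h])\cong\Hom(P,P_i[m+h])=0,
\]
because $P_i[m]\in\mathcal{T}$. Thus $M_{i,m}:=K_{i,m}$ lies in $\mathcal{T}$, and we get an exact sequence
\[
0\to P_i\to M_{i,0}\to\dots\to M_{i,m}\to 0
\]
in $\Ht_i$. Let $M$ be the direct sum of all the $M_{i,k}$, for $i=1,2$ and $0\leq k\leq m$. Then $M\in\X\cap\mathcal{T}\subseteq\Ht_1\cap\Ht_2$. Since $\mathcal{T}$ is closed under coproducts, $\Hom(M,M^{(J)}[h])=0$ for $h>0$. Since $\Ht_i[m]\subseteq\mathcal{T}$, the projective dimension of $M$ in $\Ht_i$ is at most $m$. So $M$ is $m$-tilting in both hearts.
\end{proof}

If $\Ht$ denotes the common heart in Theorem~\ref{twostep}, then \cite[Proposition 2.3]{FMS} gives equivalences
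\[
\D(A[Q_m])\stackrel{\cong}{\longleftarrow}\D(\Ht)\stackrel{\cong}{\longrightarrow}\D(B[Q_m]).
\]
Thus, after passing to diagrams, any two derived equivalent rings are joined by just two equivalences induced by nonclassical tilting modules.

For Grothendieck categories we have the cotilting counterpart. We use the dual of \cite[Theorem 2.2]{FMS}, a result of \cite{NSZ}. It says that an object $C$ of $\A$ is cotilting if its powers in $\A$ and in $\D(\A)$ agree, it has finite injective dimension, and $({}^{\perp_{<0}}C,{}^{\perp_{>0}}C)$ is a $t$-structure whose coaisle contains $C$.

\begin{proposition}\label{groth}
Let $\A$ and $\B$ be Grothendieck categories and let $F\colon\D(\B)\to\D(\A)$ be an equivalence of stable $\infty$-categories such that $\D^{\leq -m}(\A)\subseteq F\D^{\leq 0}(\B)\subseteq\D^{\leq 0}(\A)$. Then $\A^{Q_m}$ and $\B^{Q_m}$ have cotilting objects whose associated hearts are equivalent Grothendieck categories.
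\end{proposition}
\begin{proof}
Apply Lemma~\ref{cube} to the natural $t$-structure of $\D=\D(\A)$ and to the image under $F$ of that of $\D(\B)$. The resulting $t$-structures $\tau_i=(\U_i,\V_i)$ correspond to the natural ones under equivalences of $\D^Q$ with $\D(\A^Q)$ and $\D(\B^Q)$. Their aisles are generated by sets, and their coaisles are closed under filtered colimits \cite[Proposition 1.3.5.21]{L}. Hence $\V_1\cap\V_2$ is the coaisle of a $t$-structure $\tau$ whose heart is a Grothendieck category \cite[Proposition 1.4.4.11 and Remark 1.3.5.23]{L}.

The aisles $S^{-1}\U_i$ and $\U_i[-m]$ contain $\U_1$ and $\U_2$, so they contain $\U_\tau$. Therefore $\tau\succeq\tau_i$ by Lemma~\ref{zero}, and $\U_\tau[m]\subseteq\U_i\subseteq\U_\tau$. In particular, $\tau$ is nondegenerate.

Let $E$ be an injective cogenerator of $\Ht_\tau$. By Brown representability, the functor $\Hom(H^0_\tau(?),E)$ is represented by an object $C$, and then $\tau=({}^{\perp_{<0}}C,{}^{\perp_{>0}}C)$. Each power $C^J$ lies in $\V_\tau\subseteq\V_i$ and satisfies $\Hom(\V_\tau[-1],C^J)=0$. As $C^J\in\V_\tau[-1]\star\U_i$, it is a direct summand of an object of $\U_i$. So $C^J$ lies in $\Ht_{\tau_i}$, and it is also the product in this category. Finally, $\Ht_{\tau_i}[-m]\subseteq\V_\tau$ shows that $C$ has injective dimension at most $m$ in $\Ht_{\tau_i}$. Hence $C$ is a cotilting object of both $\Ht_{\tau_1}\cong\A^Q$ and $\Ht_{\tau_2}\cong\B^Q$, with associated heart $\Ht_\tau$.
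\end{proof}

\end{document}
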